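\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fit}{\textsc{FitAndHalve}}
\newcommand{\Shrink}{\textsc{RandomShrink}}
\newcommand{\Keep}{\textsc{KeepAndRecurse}}

\title{Matroid Partition with Near-Linearly Many Queries\\ for Dense Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matroid partition asks for a partition of a matroid into as few independent sets as possible. For graphic matroids it is the constructive arboricity problem. We give a Las Vegas algorithm that solves it exactly, for every matroid of rank $r$ on $n$ elements, with $\widetilde O(n+rn^{2/3})$ expected rank queries. The previous bound, due to Quanrud, is $\widetilde O(\min\{nr,n^{3/2}\})$. On dense matroids, with $n\geq r^3$, the new bound is $\widetilde O(n)$, which is optimal up to logarithmic factors. The same bound holds for base packing and for $k$-fold matroid union.

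We also show that $\widetilde O(n)+r^{O(1)}$ queries to the weaker independence oracle suffice. As far as we know, these are the first exact algorithms for general matroids whose dependence on the rank is additive.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a loopless matroid on a ground set $E$ with $n=|E|$ elements, rank function $\rk$, and rank $r=\rk(E)$. Its \emph{covering number} $\chi(M)$ is the least number of independent sets that partition $E$. Edmonds~\cite{Edm65} proved that
\begin{equation*}
 \chi(M)=\max_{\varnothing\neq X\subseteq E}\left\lceil\frac{|X|}{\rk(X)}\right\rceil .
\end{equation*}
When the independent sets are the forests of a graph, $\chi(M)$ is its arboricity. The more general \emph{$k$-fold union} problem asks for $k$ disjoint independent sets of maximum total size. We denote this maximum by $\nu_k(M)$. Then $\chi(M)\leq k$ exactly when $\nu_k(M)=n$, and $M$ has $k$ disjoint bases exactly when $\nu_k(M)=kr$.

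For graphs, these problems can now be solved in almost-linear time. Gholami et al.\ first constructed an optimal forest partition in almost-linear time for dense simple graphs~\cite{GHJ26a} and then for all multigraphs~\cite{GHJ26b}. Almost-linear spanning tree packing appears in~\cite{Pack26}. The arboricity algorithms orient edges and call a minimum-cost flow solver, so they depend on the vertices of the graph. We ask whether optimal partitions can be found at near-linear cost from the matroid axioms alone.

A general matroid is accessed through an oracle. An \emph{independence query} asks whether a set is independent, and a \emph{rank query} asks for its rank. Edmonds's algorithm makes polynomially many queries, and Cunningham~\cite{Cun86} accelerated it with shortest augmenting paths. Karger~\cite{Kar98} used sampling to pack $k$ bases with $\widetilde O(n+r^{3/2}k^{5/2})$ independence queries. Quanrud~\cite{Qua24} solves $k$-fold union by push--relabel with $O(n+\nu_k r\log(kr))$ independence queries, and also with $\widetilde O(n^{3/2})$. Terao~\cite{Ter23} obtains $\widetilde O(n^{3/2})$ rank queries even for $k\leq n$ different matroids, and Blikstad et al.~\cite{BMNT23} treat the problem in a dynamic rank model. In the partition problem $\nu_k=n$, so each of these bounds exceeds $n$ by a power of $r$, $k$, or $n$, however dense the matroid is.

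Near-linear bounds were known for approximation. In particular, Quanrud~\cite{Qua24} finds a $(1-\varepsilon)$-approximate $k$-fold union with $\widetilde O(n+\nu_k/\varepsilon)$ independence queries.

Here we show that every sufficiently dense matroid can be partitioned exactly with a near-linear number of queries.

\subsection{Main results}

Our exact algorithms are Las Vegas: their output is always optimal, and we bound the expected number of queries. All other work takes expected polynomial time.

\begin{theorem}[Exact matroid partition]\label{thm:main}
For every matroid of rank $r$ on $n$ elements and every $k$, an algorithm finds $k$ disjoint independent sets of maximum total size with
\begin{equation*}
 O\bigl((n+rn^{2/3})\log n\bigr)
\end{equation*}
expected rank queries. With one more factor of $\log n$, it finds a partition into $\chi(M)$ independent sets, or a maximum collection of disjoint bases.
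\end{theorem}

Since $rn^{2/3}\leq n+r^3$, the bound is near-linear when $n\geq r^3$. It improves polynomially on $n^{3/2}$ whenever $r\leq n^{5/6-\Omega(1)}$. For example, it is $\widetilde O(n^{7/6})$ when $n=\Theta(r^2)$. Corollary~\ref{cor:weighted} extends the dense case to weighted elements, and Proposition~\ref{prop:lower} shows that $\Omega(n/\log r)$ rank queries are necessary.

The algorithm first computes a solution that misses only $n^{2/3}$ elements in expectation. It then adds the missing elements one at a time, at an amortized cost governed by $r$ rather than $n$.

\paragraph{\Shrink{} Algorithm.}
Call the $k$ independent sets \emph{classes}, and call the difference between $\nu_k$ and their total size the \emph{gap}. An ordinary search for an augmenting path examines all $n$ elements. Our search usually examines far fewer.

\begin{theorem}[One augmentation]\label{thm:shrink}
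Given $k$ classes with gap $\Delta$, Algorithm~\ref{alg:shrink} increases their total size by one if $\Delta\geq1$ and certifies optimality if $\Delta=0$. It does not need to know $\Delta$, and it makes
\begin{equation*}
 O\left(\frac{n}{\max\{\Delta,1\}}+r\log n\right)
\end{equation*}
expected rank queries.
\end{theorem}

Like Edmonds's original algorithm~\cite{Edm65}, the search builds a decreasing sequence of flats. Like the flow algorithm of Karger and Levine~\cite{KL15}, it samples at a cost inversely proportional to the remaining gap. Two ideas let us combine these approaches. First, all our flats are spanned by subsets of one fixed class, so updating the flat costs $O(\log n)$ queries per unit of lost rank. Second, a random bipartition of a class detects with $O(1)$ rank queries that the class can shrink the flat. We never have to learn which of its elements lie in the flat.

\paragraph{\Fit{} Algorithm.}
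The starting solution comes from first-fit in random order. A comparison with a Poisson process shows that first-fit loses at most a $1/(2\sqrt k)$ fraction of the optimum in expectation. To reduce the loss, we replicate the elements and the classes. We then undo the replication by a lossless halving step.

\begin{theorem}[Constructive approximation]\label{thm:fit}
For every $\varepsilon\in(0,1]$, Algorithm~\ref{alg:fit} finds $k$ disjoint independent sets of expected total size at least $(1-\varepsilon)\nu_k$. It makes $O\bigl((n+r/\varepsilon^2)\log(n/\varepsilon)\bigr)$ independence queries.
\end{theorem}

\paragraph{\Keep{} Algorithm.}
The bipartition test needs a rank oracle. For independence queries we use a structural fact instead. The flats that are spanned from within by almost every class generate a distributive lattice, and a small sample of classes reveals a lattice containing it. One pass then identifies all classes that behave exceptionally on this lattice. We keep these classes and a random sample of the others, and recurse.

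\begin{theorem}[Exact partition with independence queries]\label{thm:keep}
Algorithm~\ref{alg:keep} solves $k$-fold union exactly with $O(n\log n)+r^{O(1)}$ expected independence queries.
\end{theorem}

These results do not give a near-linear bound for all matroids. For $r=\Theta(n)$ they do not improve on $\widetilde O(n^{3/2})$. For graphs, the flow algorithms above remain faster. The polynomial in Theorem~\ref{thm:keep} has large degree, and we have not optimized it.

\section{Preliminaries}

Loops can be found and discarded with $n$ queries, so we assume there are none. Logarithms in asymptotic bounds are at least one. We write $\cl(X)$ for the closure of $X$. A \emph{flat} is a set equal to its closure. There are at most $(n+1)^r$ flats, since each is spanned by at most $r$ elements.

Let $I$ be independent and $z\in\cl(I)$. The \emph{support} $\supp_I(z)$ is the unique minimal subset of $I$ that spans $z$. Thus, for $X\subseteq I$,
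\begin{equation}\label{eq:supp}
 z\in\cl(X)\iff\supp_I(z)\subseteq X .
\end{equation}
If $z\notin I$ and $y\in\supp_I(z)$, then $I-y+z$ is independent and has the same closure as $I$. One independence query decides whether a given element lies in $\cl(I)$.

A \emph{$k$-coloring} is a tuple $(I_1,\ldots,I_k)$ of disjoint independent sets, its \emph{classes}. The elements of $U=E\setminus\bigcup_c I_c$ are \emph{uncolored}. The \emph{gap} is $\nu_k-\sum_c|I_c|$. The \emph{deficiency} of class $c$ on a flat $F$ is
\begin{equation*}
 \df_c(F)=\rk(F)-|I_c\cap F|\geq0 .
\end{equation*}
The class is \emph{tight} on $F$ if $\df_c(F)=0$, and \emph{deficient} on $F$ otherwise. Equivalently, it is tight when $F=\cl(I_c\cap F)$.

\begin{proposition}[Matroid union; see {\cite[Chapter~42]{Sch03}}]\label{prop:union}
The unions of $k$ independent sets of $M$ are the independent sets of a matroid, and
\begin{equation*}
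 \nu_k(M)=\min_{F\subseteq E}\bigl(k\rk(F)+|E\setminus F|\bigr).
\end{equation*}
The minimum is attained by a flat. An optimal coloring and a minimizing flat can be computed in polynomial time with an independence oracle.
\end{proposition}

For every coloring and every flat $F$, counting the elements outside $F$ class by class gives
\begin{equation}\label{eq:gap}
 k\rk(F)+|E\setminus F|-\sum_c|I_c|=\sum_c\df_c(F)+|U\setminus F| .
\end{equation}
Hence the gap is the minimum of the right side over all flats. We call $F$ a \emph{certificate} if it contains $U$ and every class is tight on it. A coloring with a certificate is optimal, and every minimizing flat is a certificate for every optimal coloring. If $k\geq n$, giving each element its own class is optimal, with certificate $\varnothing$. We therefore assume $1\leq k<n$.

The next lemma is the standard binary search technique~\cite{CLSSW19,Ngu19}.

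\begin{lemma}[Binary search]\label{lem:search}\leavevmode
\begin{enumerate}
\item[(a)] Given an independent set $I$, a subset $Y\subseteq I$, and $z\in\cl(I)\setminus\cl(Y)$, we can find an element of $\supp_I(z)\setminus Y$ with $O(\log r)$ independence queries.
\item[(b)] Given sets $S$ and $J$, we can test whether $S\subseteq\cl(J)$ with two rank queries. If not, we can find an element of $S\setminus\cl(J)$ with $O(\log n)$ rank queries.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), order $I$ with $Y$ first and return the last element of the shortest prefix that spans $z$. For (b), compare $\rk(J\cup S)$ with $\rk(J)$. If they differ, return the last element of the shortest prefix of $S$ whose addition raises the rank of $J$.
\end{proof}

\begin{lemma}[Triangular exchanges]\label{lem:triangular}
Let $I$ be independent, let $x_1,\ldots,x_p\in\cl(I)\setminus I$ be distinct, and let $y_i\in\supp_I(x_i)$. Suppose $y_j\notin\supp_I(x_i)$ whenever $j>i$. Then replacing every $y_i$ by $x_i$ gives an independent set with the same closure as $I$.
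\end{lemma}
\begin{proof}
Perform the exchanges in the order $i=p,\ldots,1$. Before exchange $i$, only elements $y_j$ with $j>i$ have been removed. So the current set still contains $\supp_I(x_i)$, which is therefore the support of $x_i$ in that set. Each exchange thus preserves independence and closure.
\end{proof}

\section{A constructive approximation algorithm}

This section proves Theorem~\ref{thm:fit}. Let $M^{(g)}$ be the matroid obtained by replacing each element of $M$ with $g$ parallel copies. A query to $M^{(g)}$ needs at most one query to $M$.

\begin{algorithm}[H]
\caption{\Fit$(M,k,\varepsilon)$}\label{alg:fit}
Let $g\geq1$ be the least power of two with $gk\geq1/\varepsilon^2$\;
Run first-fit with $gk$ classes on $M^{(g)}$ in uniformly random order\;
View the classes as $gk$ independent sets of $M$\;
Apply Lemma~\ref{lem:halve} a total of $\log_2g$ times, and \Return the resulting $k$ sets\;
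\end{algorithm}

\subsection{First-fit in random order}

\emph{First-fit} puts each arriving element into the first class that does not span it. With a bounded number of classes, an element spanned by all of them stays uncolored. This rule underlies the sparse certificates of Nagamochi and Ibaraki~\cite{NI92} and their matroid version~\cite{Kar98}. Every element of a class is spanned by all earlier classes, so
\begin{equation*}
 \cl(I_1)\supseteq\cl(I_2)\supseteq\cdots .
\end{equation*}
With $K$ classes, binary search therefore places an element with $O(\log K)$ independence queries.

For the analysis, allow infinitely many classes. This does not affect the first $k$. Give the elements independent arrival times, uniform in $[0,1]$. For $A\subseteq E$, let $F_j(A)$ be the closure of class $j$ when first-fit runs on $A$ alone, in order of arrival. Set $F_0(A)=E$.

\begin{lemma}[Monotonicity]\label{lem:monotone}
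If $A\subseteq A'$, then $F_j(A)\subseteq F_j(A')$ for every $j$.
\end{lemma}
\begin{proof}
Write $A_{<e}$ for the elements of $A$ that arrive before $e$. Since the closures are nested, $e\in A$ enters a class of index at least $j$ exactly when $e\in F_{j-1}(A_{<e})$. Class $j$ is a basis of the set of these elements. Hence
\begin{equation*}
 F_j(A)=\cl\{e\in A:e\in F_{j-1}(A_{<e})\}.
\end{equation*}
The claim follows by induction on $j$, simultaneously for all pairs $A\subseteq A'$.
\end{proof}

Let $Z_\lambda$ denote a Poisson random variable with mean $\lambda$.

\begin{lemma}[Poisson comparison]\label{lem:poisson}
Let $A$ be a union of $k$ independent sets, and run first-fit on $A$ in random order. For every $j\geq0$, the expected number of elements in classes of index greater than $j$ is at most
\begin{equation*}
 \frac{|A|}{k}\,\Ex\,(Z_k-j)_+ .
\end{equation*}
\end{lemma}
\begin{proof}
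Let $A_t$ be the set of elements of $A$ that arrive before time $t$. Let $b_j(t)$ be the expected number of them in classes of index greater than $j$. Then $b_0(t)=|A|t$ and $\Ex\rk(F_j(A_t))=b_{j-1}(t)-b_j(t)$ for $j\geq1$.

Fix $j\geq1$. An element $e$ arriving at time $t$ skips the first $j$ classes exactly when $e\in F_j(A_t-e)$. This event depends only on the arrival times of the other elements, and its probability is a polynomial in $t$. Therefore
\begin{equation*}
 b_j'(t)=\sum_{e\in A}\Pr[e\in F_j(A_t-e)]
 \leq\Ex\,|A\cap F_j(A_t)|
 \leq k\bigl(b_{j-1}(t)-b_j(t)\bigr).
\end{equation*}
The first inequality is Lemma~\ref{lem:monotone}. The second holds because $|A\cap F|\leq k\rk(F)$ for every flat $F$.

Now put $p_j(t)=\frac{|A|}{k}\Ex(Z_{kt}-j)_+$. Then $p_0=b_0$, and for $j\geq1$,
\begin{equation*}
 p_j'(t)=|A|\Pr[Z_{kt}\geq j]=k\bigl(p_{j-1}(t)-p_j(t)\bigr).
\end{equation*}
Subtracting gives $\frac{d}{dt}\bigl(e^{kt}(b_j-p_j)\bigr)\leq ke^{kt}(b_{j-1}-p_{j-1})$. Since $b_j(0)=p_j(0)=0$, induction on $j$ yields $b_j\leq p_j$ on $[0,1]$. Take $t=1$.
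\end{proof}

\begin{lemma}[Gap of first-fit]\label{lem:firstfit}
In any matroid, first-fit with $k$ classes in random order has expected gap at most
\begin{equation*}
 \frac{\nu_k}{2\sqrt k}\leq\frac{\sqrt{nr}}{2}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $A$ be the set colored by an optimal coloring. First-fit on $E$ colors $\sum_{j=1}^k\rk(F_j(E))$ elements. By Lemma~\ref{lem:monotone}, this is at least the number it colors when run on $A$. Apply Lemma~\ref{lem:poisson} with $j=k$, and use $\Ex(Z_k-k)_+=\frac12\Ex|Z_k-k|\leq\frac12\sqrt k$. The last inequality follows from $\nu_k\leq n$ and $\nu_k\leq kr$.
\end{proof}

\subsection{Halving a family of independent sets}

The next step is a matroid analogue of splitting a graph along an Euler tour. Its basic move is the merging of two independent sets used in swap rounding~\cite{CVZ10}. We chain these moves so that nothing is lost.

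\begin{lemma}[Halving]\label{lem:halve}
Suppose we are given $2K$ independent sets of total size $N$, and each element lies in at most $2h$ of them. With $O(N\log r)$ independence queries, we can find $K$ independent sets of total size between $N/2$ and $N$ such that each element lies in at most $h$ of them.
\end{lemma}
\begin{proof}
Group the sets into $K$ pairs. An \emph{occurrence} consists of a pair $(I,J)$ and an element of $I\mathbin{\triangle}J$. For each element, match its occurrences into \emph{twins}, leaving at most one unmatched. We will make the two sets in each pair equal. An occurrence is \emph{accepted} when its element is put into both sets and \emph{rejected} when it is in neither. Until then it is \emph{undecided}.

To accept an undecided $e\in I\setminus J$, add it to $J$. If $e\in\cl(J)$, also remove from $J$ an element $f\in\supp_J(e)\setminus I$. Such an $f$ exists because $(I\cap J)+e$ is independent, and Lemma~\ref{lem:search}(a) finds it. Thus an acceptance keeps both sets independent and forces at most one undecided occurrence to be rejected.

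We decide the occurrences in \emph{walks}. A walk starts by accepting an undecided occurrence $o$, chosen to be unmatched if possible. Whenever an acceptance rejects an occurrence with an undecided twin, the walk accepts that twin next. Otherwise the walk stops. If the twin of $o$ exists and is still undecided at that point, we reject it by deleting its element from its set.

Between walks, two twins are either both undecided, or one is accepted and the other rejected. We claim that each walk accepts at least as many occurrences as it rejects. Twins contribute equally to both counts. A walk rejects at most one unmatched occurrence, since it then stops. If it does so, an undecided unmatched occurrence existed at its start, so $o$ is unmatched and was accepted. This proves the claim.

When all occurrences are decided, output one set from each pair. By the claim, the total size is at least $N/2$. Each output set lies in the union of its original pair, so the total is at most $N$. Suppose an element originally lay in both sets of $\alpha$ pairs and had $\beta$ occurrences, where $2\alpha+\beta\leq2h$. It lies in at most $\alpha+\lceil\beta/2\rceil\leq h$ output sets. There are at most $N$ acceptances, each costing $O(\log r)$ queries.
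\end{proof}

\subsection{Proof of Theorem~\ref*{thm:fit}}

\begin{proof}
Proposition~\ref{prop:union} gives $\nu_{hk}(M^{(h)})=h\nu_k(M)$ for every $h\geq1$. By Lemma~\ref{lem:firstfit}, first-fit on $M^{(g)}$ colors at least $(1-\varepsilon)g\nu_k$ copies in expectation. Each element of $M$ lies in at most $g$ of the resulting sets. After $\log_2g$ halvings we have $k$ disjoint independent sets of expected total size at least $(1-\varepsilon)\nu_k$.

Once a copy of an element stays uncolored, so do its later copies, and we skip them without queries. Thus first-fit handles at most $n+g\nu_k$ copies, with $O(\log(gk))$ queries each. The family with $hk$ sets has total size at most $h\nu_k$, so all halvings together use $O(g\nu_k\log r)$ queries. If $g=1$, then $g\nu_k\leq n$ and $gk<n$. Otherwise $gk<2/\varepsilon^2$ and $g\nu_k\leq gkr<2r/\varepsilon^2$. The bound follows in both cases.
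\end{proof}

\section{Random Shrinking}

This section proves Theorem~\ref{thm:shrink}. Fix a $k$-coloring with uncolored set $U$ and gap $\Delta$. Let $B$ be a smallest class, so that
\begin{equation*}
 |B|\leq\min\{r,n/k\}.
\end{equation*}
The search maintains a subset $X\subseteq B$, initially $B$. We will show that any uncolored element outside $\cl(X)$ can be colored by a sequence of exchanges. The aim is therefore to shrink $X$ until it no longer spans $U$. The coloring does not change during the search.

\subsection{Testing one class}

A \emph{witness} for a class $I$ is a set $J$ with $X\not\subseteq\cl(J)$ that has one of the following forms:
\begin{itemize}
\item $J=I$. We call this a \emph{free} witness.
\item $J=I-u$, where $u\in I\setminus\cl(X)$ and $X\subseteq\cl(I)$. We call $u$ the \emph{exit} of the witness.
\end{itemize}
In both cases $J$ contains $I\cap\cl(X)$. So a class with a witness is deficient on $\cl(X)$. In particular, $B$ never has a witness.

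\begin{lemma}[One trial]\label{lem:trial}
There is a randomized procedure, called a \emph{trial}, that takes a class $I$ and either fails after $O(1)$ rank queries or returns a witness after $O(\log r)$ rank queries. If $I$ is deficient on $\cl(X)$, it returns a witness with probability at least $1/2$.
\end{lemma}
\begin{proof}
If $X\not\subseteq\cl(I)$, return $I$. Otherwise let $\rho(S)=\rk(S\cup X)-|X|$ be the rank after contracting $X$. Put each element of $I$ independently and uniformly into one of two sets $A$ and $A'$. The trial fails unless
\begin{equation}\label{eq:test}
 \rho(A)+\rho(A')>\rho(I).
\end{equation}

Suppose \eqref{eq:test} holds. Order $A$, let $A_i$ be its prefix of length $i$, and put
\begin{equation*}
 \phi(i)=\rho(A_i)+\rho(A')-\rho(A_i\cup A').
\end{equation*}
We have $\phi(0)=0<\phi(|A|)$, so bisection finds $i$ with $\phi(i-1)\leq0<\phi(i)$. Let $u$ be the $i$th element of $A$. Adding $u$ must raise $\rho(A_{i-1})$ and leave $\rho(A_{i-1}\cup A')$ unchanged. The first fact gives $u\notin\cl(X)$. The second gives $u\in\cl(X\cup(I-u))$. Since $u\notin\cl(I-u)$, it follows that $X\not\subseteq\cl(I-u)$. We return the witness $I-u$.

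It remains to bound the probability of \eqref{eq:test} when $X\subseteq\cl(I)$ and $I$ has deficiency $d>0$. The set $K=I\setminus\cl(X)$ has $|I|-|X|+d$ elements, while $\rho(K)=\rho(I)=|I|-|X|$. So $K$ contains a circuit $C$ of $M/X$. No element of $K$ is a loop of $M/X$, and hence $|C|\geq2$. With probability at least $1/2$, the circuit meets both $A$ and $A'$. Its two parts are then independent in $M/X$, and they extend to bases of $A$ and of $A'$ in that contraction. The union of these bases spans $I$ and contains $C$. Its size therefore exceeds $\rho(I)$, which is \eqref{eq:test}.
\end{proof}

After a successful trial we \emph{apply} its witness $J$: we record $J$ with its class and replace $X$ by $X\cap\cl(J)$. This removes at least one element. By Lemma~\ref{lem:search}(b), it costs $O(\log n)$ queries per removed element.

A \emph{visit} to a class starts with one trial, and ends at once if that trial fails. Otherwise we continue to run trials on the same class, applying every witness found, until $\lceil\log_2(2r)\rceil$ consecutive trials fail.

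\begin{lemma}[One visit]\label{lem:visit}
A visit to class $c$ that starts from $X$ removes at least $\df_c(\cl(X))/4$ elements in expectation. If it removes $d$ elements, it makes $O(1+d\log n)$ rank queries.
\end{lemma}
\begin{proof}
Suppose the class is deficient. The first trial succeeds with probability at least $1/2$. There are at most $r$ successes. After each one, the probability that the visit ends while the class is still deficient is at most $1/(2r)$. So with probability at least $1/4$, the visit ends with a set $X'$ on whose closure the class is tight. In that event,
\begin{equation*}
 |X'|=|I_c\cap\cl(X')|\leq|I_c\cap\cl(X)|=|X|-\df_c(\cl(X)).
\end{equation*}
For the query bound, charge each run of failed trials to the success before it.
\end{proof}

\subsection{Recoloring along the witnesses}

Let $J_1,\ldots,J_m$ be the witnesses applied so far. Let $J_t$ belong to class $c_t$, with exit $u_t$ if it is not free. Write
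\begin{equation*}
 X_0=B,\qquad X_t=X_{t-1}\cap\cl(J_t).
\end{equation*}
The same class may supply many witnesses, and the path we construct need not be a shortest augmenting path. Its validity comes from the nesting of the sets $X_t$.

\begin{lemma}[Augmentation]\label{lem:augment}
Given $e\in U\setminus\cl(X_m)$, we can color $e$ while keeping every colored element colored, with $O(r\log r)$ queries.
\end{lemma}
\begin{proof}
For $z\notin\cl(X_m)$, let $h(z)$ be the least $t$ with $z\notin\cl(X_t)$. By the definition of an exit, $h(u_t)<t$. Starting with $z_1=e$, we plan a sequence of moves. At step $i$, let $t_i=h(z_i)$.
\begin{enumerate}
\item If $t_i=0$, move $z_i$ into $B$ and stop.
\item Otherwise $z_i\in\cl(X_{t_i-1})\setminus\cl(X_{t_i})$. Use Lemma~\ref{lem:search}(a) to find $a_i\in\supp_B(z_i)\setminus X_{t_i}$. Then $a_i\in X_{t_i-1}\setminus X_{t_i}$, so $a_i\notin\cl(J_{t_i})$. Move $z_i$ into $B$, and move $a_i$ from $B$ into class $c_{t_i}$.
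\item If $J_{t_i}$ is free, stop. Otherwise $a_i$ is spanned by $I_{c_{t_i}}$ but not by $I_{c_{t_i}}-u_{t_i}$. So $u_{t_i}$ lies in the support of $a_i$ in that class. Remove $u_{t_i}$ from the class and continue with $z_{i+1}=u_{t_i}$.
\end{enumerate}
The indices satisfy $t_1>t_2>\cdots$, so there are at most $m+1\leq r+1$ steps. The elements $z_i$ are distinct and lie outside $B$. The elements $a_i$ are distinct and lie in $B$. Every element that leaves a class enters another one. The moves consist of exchanges followed by one final insertion.

We check the hypothesis of Lemma~\ref{lem:triangular} in each class. For $j>i$ we have $X_{t_i-1}\subseteq X_{t_j}$. In the class $B$, the support of $z_i$ lies in $X_{t_i-1}$, so it does not contain $a_j$. Now suppose steps $i<j$ both make an exchange in the same class $I\neq B$. Then
\begin{equation*}
 a_i\in X_{t_i-1}\subseteq X_{t_j}\subseteq\cl(I-u_{t_j}),
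\end{equation*}
so $u_{t_j}\notin\supp_I(a_i)$. Hence the exchanges keep every class independent and preserve its closure. The final insertion adds an element from outside the closure of its class, so it also preserves independence.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:shrink}}

\begin{algorithm}[H]
\caption{\Shrink$(I_1,\ldots,I_k)$}\label{alg:shrink}
Let $B$ be a smallest class, and set $X\gets B$\;
\For{$i=1,2,\ldots$}{
 \If{$U\not\subseteq\cl(X)$}{Find $e\in U\setminus\cl(X)$, color it by Lemma~\ref{lem:augment}, and \Return the new coloring\;}
 \If{$n$ divides $i$}{Compute $F=\cl(X)$; if every class is tight on $F$, \Return the certificate $F$\;}
 Visit a uniformly random class\;
}
\end{algorithm}

\begin{proof}
Both outputs are correct, by Lemma~\ref{lem:augment} and \eqref{eq:gap}. Call an iteration \emph{active} if, at its start, $U\subseteq\cl(X)$ and some class is deficient on $\cl(X)$. In an active iteration, \eqref{eq:gap} gives
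\begin{equation*}
 \sum_c\df_c(\cl(X))\geq\max\{\Delta,1\}.
\end{equation*}
By Lemma~\ref{lem:visit}, the iteration decreases $|X|$ by at least $\max\{\Delta,1\}/(4k)$ in conditional expectation. The total decrease is at most $|B|\leq n/k$. Summing over the iterations shows that the expected number of active ones is at most $4n/\max\{\Delta,1\}$.

Consider the first inactive iteration. If $U\not\subseteq\cl(X)$, the algorithm augments. Otherwise $\cl(X)$ is a certificate, so $\Delta=0$. No class then has a witness, and the algorithm returns within $n$ more iterations. In all cases, the expected number of iterations is $O(n/\max\{\Delta,1\})$.

Computing $\cl(X)$ takes $n$ queries once every $n$ iterations. All visits together cost $O(1)$ per iteration plus $O(r\log n)$. The final augmentation costs another $O(r\log n)$.
\end{proof}

\section{Exact partitioning with independence queries}

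This section proves Theorem~\ref{thm:keep}. Given a coloring with small gap, we look for a small set of classes within which the entire gap can be closed. By \eqref{eq:gap}, these classes must retain enough deficiency on every flat. A random sample handles the flats on which many classes are deficient. The main task is to handle the remaining flats.

\subsection{Flats on which almost every class is tight}

A \emph{ring family} on a finite set $V$ is a family of subsets that contains $\varnothing$ and is closed under union and intersection. The flats on which a class $I$ is tight are exactly the sets $\cl(X)$ with $X\subseteq I$. For $X,Y\subseteq I$, \eqref{eq:supp} gives $\cl(X\cap Y)=\cl(X)\cap\cl(Y)$. Also, $\cl(X\cup Y)$ is the join of $\cl(X)$ and $\cl(Y)$. So these flats form a sublattice of the lattice of flats, isomorphic to the lattice of subsets of $I$. Its sublattices that contain $\varnothing$ correspond to ring families on $I$.

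The following bound is standard; see~\cite{GGJ17} for a sharp form.

\begin{lemma}[Chains of ring families]\label{lem:chain}
A strictly increasing chain of ring families on a set $V$ has at most $|V|^2$ steps.
\end{lemma}
\begin{proof}
Add a symbol $\infty$ that belongs to no member. For $a\in V$ and $b\in(V-a)\cup\{\infty\}$, draw an arc $a\to b$ if every member containing $a$ contains $b$. No arc leaves a member. Conversely, a subset of $V$ with no leaving arc is the union of the smallest members containing its elements, so it is a member. Thus a strictly larger family has strictly fewer arcs, and there are only $|V|^2$ possible arcs.
\end{proof}

Fix a $k$-coloring. For $\delta>0$, let $\mathcal N_\delta$ be the set of flats on which at most $\delta k$ classes are deficient. This set may be exponentially large. Nevertheless, its flats share one small set of exceptions.

\begin{lemma}[Few exceptions]\label{lem:exceptions}
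If $(r^2+1)\delta<1$, then all but at most $r^2\delta k$ classes are tight on every flat of $\mathcal N_\delta$.
\end{lemma}
\begin{proof}
For as long as possible, choose $F_1,F_2,\ldots\in\mathcal N_\delta$, each outside the sublattice generated by $\varnothing$ and the earlier choices. Suppose we can choose $r^2+1$ flats. Since $(r^2+1)\delta k<k$, some class $I$ is tight on all of them. The generated sublattices then give a strictly increasing chain of ring families on $I$ with $r^2+1$ steps. This contradicts Lemma~\ref{lem:chain}.

So at most $r^2$ flats are chosen, and the sublattice they generate with $\varnothing$ contains $\mathcal N_\delta$. All but at most $r^2\delta k$ classes are tight on the chosen flats, and hence on this whole sublattice.
\end{proof}

\subsection{Finding the exceptional classes}

Draw classes $c_0,c_1,\ldots,c_s$ independently and uniformly. Let $\mathcal L$ be the set of flats on which all of them are tight. A class is \emph{regular} if it is tight on every flat of $\mathcal L$, and \emph{irregular} otherwise. The next argument is a sampling lemma in the style of Clarkson~\cite{Cla95}.

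\begin{lemma}[Few irregular classes]\label{lem:irregular}
The expected number of irregular classes is at most $kr^2/(s+1)$.
\end{lemma}
\begin{proof}
Draw one more class $c_{s+1}$, and let $\mathcal L_i$ be the lattice defined by $c_0,\ldots,c_i$. Then $p_i=\Pr[\mathcal L_{i+1}\neq\mathcal L_i]$ is the expected fraction of classes that are irregular for $\mathcal L_i$. The lattices decrease, so $p_0\geq\cdots\geq p_s$. They all correspond to ring families on $I_{c_0}$, so Lemma~\ref{lem:chain} gives $p_0+\cdots+p_s\leq r^2$.
\end{proof}

\begin{lemma}[Testing regularity]\label{lem:regular}
All irregular classes can be found with $O(sr^2+n\log r)$ independence queries.
\end{lemma}
\begin{proof}
Let $B=I_{c_0}$, and let $\mathcal R=\{X\subseteq B:\cl(X)\in\mathcal L\}$. A class $I$ is tight on $\cl(X)$ exactly when every $a\in X$ lies in $\cl(I)$ and every $u\in\supp_I(a)$ lies in $\cl(X)$. The last condition says that $u\in\cl(B)$ and $\supp_B(u)\subseteq X$. For each sampled class, we compute all these supports with $O(r^2)$ queries. This describes $\mathcal R$ by explicit rules of the forms ``$a\notin X$'' and ``$a\in X$ implies $b\in X$.''

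From the rules, compute a maximal chain $\varnothing=Y_0\subsetneq\cdots\subsetneq Y_m$ in $\mathcal R$, and put $P_i=Y_i\setminus Y_{i-1}$. Every $X\in\mathcal R$ is a union of sets $P_i$. Indeed, $X\subseteq Y_m$, and $(X\cap Y_i)\cup Y_{i-1}$ must equal $Y_{i-1}$ or $Y_i$. Also compute the smallest member $Q_i$ of $\mathcal R$ that contains $P_i$. It satisfies $Q_i\subseteq Y_i$.

For a class $I$, let $I^i=I\cap(\cl(Y_i)\setminus\cl(Y_{i-1}))$. We claim that $I$ is regular exactly when
\begin{equation}\label{eq:regular}
 |I^i|=|P_i|\quad\text{and}\quad I^i\subseteq\cl(Q_i)\qquad\text{for every }i.
\end{equation}
Suppose \eqref{eq:regular} holds, and let $X\in\mathcal R$. Whenever $P_i\subseteq X$, we have $Q_i\subseteq X$ and hence $I^i\subseteq\cl(X)$. So $|I\cap\cl(X)|\geq|X|$, and $I$ is tight on $\cl(X)$.

Conversely, suppose $I$ is regular. Tightness on the chain gives $|I^i|=|P_i|$. Tightness on $\cl(Q_i)$ and $\cl(Q_i\cap Y_{i-1})$ gives exactly $|P_i|$ elements of $I$ in
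\begin{equation*}
 \cl(Q_i)\setminus\cl(Q_i\cap Y_{i-1})=\cl(Q_i)\setminus\cl(Y_{i-1}).
\end{equation*}
These elements belong to $I^i$, so they are all of $I^i$. This proves the claim.

For each colored element, binary search along the chain finds its index $i$, if it has one. One more query tests membership in $\cl(Q_i)$. Thus $O(n\log r)$ queries check \eqref{eq:regular} for all classes.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:keep}}

Throughout the recursion, $r$ is the rank of the original matroid, which bounds the rank of every restriction. We write $n$ for the size of the current ground set. Let $C$ be a sufficiently large constant, and put
\begin{equation*}
 D=\lceil5\sqrt{nr}\rceil,\qquad s=160r^3,\qquad
 \delta=\frac1{10(s+1)r^2},\qquad
 \mu=2D+8\ln\bigl(10(n+1)^r\bigr).
\end{equation*}

\begin{algorithm}[H]
\caption{\Keep$(M,k)$}\label{alg:keep}
\KwOut{An optimal $k$-coloring and a certificate}
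\lIf{$k\geq n$}{\Return a coloring with one element per class and the certificate $\varnothing$}
\lIf{$n<Cr^{13}$}{\Return the output of Proposition~\ref{prop:union}}
\While{true}{
 Run first-fit with $k+D$ classes in random order\;
 Take $(I_1,\ldots,I_k)$ as the coloring, and set $U'\gets I_{k+1}\cup\cdots\cup I_{k+D}$\;
 Draw $c_0,\ldots,c_s\in[k]$ and find the irregular classes by Lemma~\ref{lem:regular}\;
 Put each $c\in[k]$ into $S$ independently with probability $q=\min\{1,\mu/(\delta k)\}$\;
 $W\gets S\cup\{c_0\}\cup\{\text{irregular classes}\}$ and $E'\gets U'\cup\bigcup_{c\in W}I_c$\;
 \If{$|E'|\leq n/4$}{
  Call \Keep$(M|E',|W|)$, and let $F'$ be its certificate\;
  Replace the classes indexed by $W$ with the returned classes, and compute $F\gets\cl(F')$\;
  \lIf{$F$ is a certificate for the new coloring}{\Return the coloring and $F$}
 }
}
\end{algorithm}

\begin{proof}
The algorithm only returns colorings with certificates, so its output is optimal. We show that each iteration of the loop returns with probability at least $1/2$. Let $U$ and $\Delta$ be the uncolored set and the gap of $(I_1,\ldots,I_k)$. All deficiencies below refer to this coloring. Each of the following events fails with probability at most $1/10$.
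\begin{enumerate}
\item[(i)] $\Delta<D$. This follows from Lemma~\ref{lem:firstfit} and Markov's inequality.
\item[(ii)] At most $n/(16r)$ classes are irregular. This follows from Lemma~\ref{lem:irregular}, $k<n$, and Markov's inequality.
\item[(iii)] $|S|\leq10\mu/\delta$. This is again Markov's inequality.
\item[(iv)] $\mathcal N_\delta\subseteq\mathcal L$. By Lemma~\ref{lem:exceptions}, the failure probability is at most $(s+1)r^2\delta$.
\item[(v)] Either $q=1$, or every flat outside $\mathcal N_\delta$ has at least $D$ deficient classes in $S$. If $q<1$, the expected number for one such flat is at least $\mu\geq2D$. The Chernoff bound gives failure probability at most $e^{-\mu/8}$, and there are at most $(n+1)^r$ flats.
\end{enumerate}
Suppose all five events hold. Since $n\geq Cr^{13}$, events (ii) and (iii) give
\begin{equation*}
 |E'|\leq r\left(D+\frac{10\mu}{\delta}+1+\frac{n}{16r}\right)
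 =\frac n{16}+O\bigl(r^{13/2}\sqrt n+r^7\log n\bigr)\leq\frac n4 .
\end{equation*}
So the recursive call is made. Suppose it increases the number of colored elements by $\Delta'$. The new coloring is valid in $M$, so $\Delta'\leq\Delta<D$. We have $F\cap E'=F'$, and $F'$ is a minimizing flat for the smaller instance. Applying \eqref{eq:gap} to that instance gives
\begin{equation}\label{eq:kernel}
 \sum_{c\in W}\df_c(F)+|U'\setminus F|=\Delta'<D .
\end{equation}
By \eqref{eq:kernel} and (v), either $W=[k]$ or $F\in\mathcal N_\delta$. In the second case $F\in\mathcal L$ by (iv). Every class outside $W$ is regular, so in both cases every such class is tight on $F$.

Equation~\eqref{eq:kernel} also shows that one of the $D$ sets $I_{k+1},\ldots,I_{k+D}$ lies inside $F$. By the first-fit rule, that set spans $U\setminus U'$. Hence $U\setminus U'\subseteq F$. Finally, the returned classes are tight on $F$, and the elements of $E'$ they leave uncolored lie in $F$. Thus $F$ is a certificate, and the iteration returns.

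Apart from the recursive call, an iteration makes $O(n\log n+r^5)=O(n\log n)$ queries. The iterations are independent. So the worst-case expected number of queries on at most $n$ elements satisfies
\begin{equation*}
 T(n)\leq\max\bigl\{T_0,\;2T(n/4)+O(n\log n)\bigr\},
\end{equation*}
where $T_0=r^{O(1)}$ bounds the base case. This gives $T(n)=O(n\log n+\sqrt n\,T_0)=O(n\log n+T_0^2)$.
\end{proof}

\section{The full algorithm}

We now return to rank queries and combine Theorems~\ref{thm:shrink} and~\ref{thm:fit}.

\subsection{Proof of Theorem~\ref*{thm:main}}

\begin{algorithm}[H]
\caption{\textsc{MatroidUnion}$(M,k)$}\label{alg:main}
\KwOut{An optimal $k$-coloring and a certificate}
$(I_1,\ldots,I_k)\gets{}$\Fit$(M,k,n^{-1/3})$\;
Call \Shrink{} on the current coloring until it returns a certificate $F$\;
\Return $(I_1,\ldots,I_k)$ and $F$\;
\end{algorithm}

\begin{proof}
The output has a certificate, so it is optimal. By Theorem~\ref{thm:fit}, the first line makes $O((n+rn^{2/3})\log n)$ queries and leaves a gap $\Delta_0\leq n$ with $\Ex\,\Delta_0\leq n^{2/3}$. The calls to \Shrink{} see the gaps $\Delta_0,\Delta_0-1,\ldots,0$. By Theorem~\ref{thm:shrink}, their expected cost given the starting coloring is
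\begin{equation*}
 \sum_{\Delta=0}^{\Delta_0}O\left(\frac n{\max\{\Delta,1\}}+r\log n\right)
 =O\bigl(n\log n+(\Delta_0+1)r\log n\bigr).
\end{equation*}
Taking expectations proves the first claim. For the second, binary search for the least $k$ with $\nu_k=n$, or for the greatest $k$ with $\nu_k=kr$.
\end{proof}

\subsection{Dense matroids}

The certificates also let us handle weights, by the usual divide-and-conquer method for parametric minimization~\cite{Fuj80}.

\begin{corollary}[Near-linear bounds for dense matroids]\label{cor:weighted}
With $O((n+r^3)\log^2n)$ expected rank queries, we can find a minimum partition into independent sets or a maximum collection of disjoint bases. Within the same bound, given nonnegative weights and an integer $k$, we can find $k$ disjoint independent sets of maximum total weight. For $n\geq r^3$, the bound is $O(n\log^2n)$.
\end{corollary}
\begin{proof}
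The first claim follows from Theorem~\ref{thm:main} and $rn^{2/3}\leq n+r^3$. For the second, order the elements by decreasing weight, and let $E_j$ consist of the first $j$. By Proposition~\ref{prop:union} and the greedy algorithm, the elements at which $\nu_k(M|E_j)$ increases form an optimal set. Once these increments are known, one call to Algorithm~\ref{alg:main} colors that set.

A subproblem consists of a minor $N$ on a set $Z$ and an interval of indices. Write $Z_j=Z\cap E_j$. The task is to find the increments of $\nu_k(N|Z_j)$ on that interval. For a single increment, we make two calls to Algorithm~\ref{alg:main}. Otherwise take the middle index $i$, solve $N|Z_i$, and let $F\subseteq Z_i$ be the certificate, with the loops of $N|Z_i$ added. Then
\begin{align*}
 \nu_k(N|Z_j)&=|Z_j\setminus F|+\nu_k\bigl(N|(Z_j\cap F)\bigr)&&(j\leq i),\\
 \nu_k(N|Z_j)&=k\rk_N(F)+\nu_k\bigl((N/F)|(Z_j\setminus F)\bigr)&&(j\geq i).
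\end{align*}
To see this, note that each computed class is a basis of $F$ together with an independent set of $N/F$. The latter sets cover $Z_i\setminus F$. Combining them with any coloring inside $F$ gives ``$\geq$'' in the first line. Combining the bases of $F$ with any coloring of $N/F$ gives ``$\geq$'' in the second. The reverse inequality is immediate in the first line. In the second, it follows from Proposition~\ref{prop:union} by restricting the minimum to supersets of $F$.

We recurse on $N|F$ for the first half of the interval and on $N/F$ for the second. At each of the $O(\log n)$ depths, the ground sets are disjoint and the ranks sum to at most $r$. So each depth costs $O((n+r^3)\log n)$ expected queries.
\end{proof}

A counting argument shows that the linear term cannot be avoided.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $k,r\geq10$ and $n=kr$. A Las Vegas algorithm that finds a minimum partition of every rank-$r$ matroid on $n$ elements needs $\Omega(n/\log r)$ expected rank queries, or $\Omega(n)$ expected independence queries.
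\end{proposition}
\begin{proof}
Split $E$ uniformly at random into $r$ labeled parts of size $k$. Call a set independent if it has at most one element from each part. A minimum partition consists of $k$ bases. A fixed partition of $E$ into $k$ sets of size $r$ is valid with probability
\begin{equation*}
 \frac{(r!)^k(k!)^r}{n!}\leq(e\sqrt r)^k(e\sqrt k)^re^{-n}\leq e^{-n/2},
\end{equation*}
where we used $(m/e)^m\leq m!\leq e\sqrt m\,(m/e)^m$.

Suppose the algorithm makes at most $Q$ expected queries, and stop it after $2Q$ queries. It still succeeds with probability at least $1/2$, so the same holds for some fixed choice of its random bits. With that choice it has at most $(r+1)^{2Q}$ possible outputs for rank queries, and at most $2^{2Q}$ for independence queries. This number must be at least $e^{n/2}/2$.
\end{proof}

\section*{AI methodology}

The results, proofs, and text of this paper were produced by an AI system. They have not yet been checked by an independent reader.

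\begin{thebibliography}{GHJ+26b}

\bibitem[BMNT23]{BMNT23}
J.~Blikstad, S.~Mukhopadhyay, D.~Nanongkai, and T.-W.~Tu.
Fast algorithms via dynamic-oracle matroids.
\emph{STOC}, 2023. arXiv:2302.09796.

\bibitem[Cla95]{Cla95}
K.~L.~Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is small.
\emph{Journal of the ACM} 42, 1995.

\bibitem[CLS+19]{CLSSW19}
D.~Chakrabarty, Y.~T.~Lee, A.~Sidford, S.~Singla, and S.~C.-w.~Wong.
Faster matroid intersection.
\emph{FOCS}, 2019. arXiv:1911.10765.

\bibitem[Cun86]{Cun86}
W.~H.~Cunningham.
Improved bounds for matroid partition and intersection algorithms.
\emph{SIAM Journal on Computing} 15, 1986.

\bibitem[CVZ10]{CVZ10}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Dependent randomized rounding via exchange properties of combinatorial structures.
\emph{FOCS}, 2010.

\bibitem[Edm65]{Edm65}
J.~Edmonds.
Minimum partition of a matroid into independent subsets.
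\emph{Journal of Research of the National Bureau of Standards} 69B, 1965.

\bibitem[Exa26]{Pack26}
\emph{Exact (min-cost) arborescence packing and tree packing in almost-linear time}.
arXiv:2612.22926, 2026.

\bibitem[Fuj80]{Fuj80}
S.~Fujishige.
Lexicographically optimal base of a polymatroid with respect to a weight vector.
\emph{Mathematics of Operations Research} 5, 1980.

\bibitem[GGJ17]{GGJ17}
M.~X.~Goemans, S.~Gupta, and P.~Jaillet.
Discrete Newton's algorithm for parametric submodular function minimization.
\emph{IPCO}, 2017.

\bibitem[GHJ+26a]{GHJ26a}
I.~Gholami, M.~T.~Hajiaghayi, M.~JafariRaviz, A.~Kaviani, S.~Mohammadkhani, and A.~Shahrezaei.
Constructive arboricity in almost-linear time for dense graphs.
arXiv:2610.13937, 2026.

\bibitem[GHJ+26b]{GHJ26b}
I.~Gholami, M.~T.~Hajiaghayi, M.~JafariRaviz, A.~Kaviani, S.~Mohammadkhani, and A.~Shahrezaei.
Constructive arboricity in almost-linear time.
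arXiv:2612.22561, 2026.

\bibitem[Kar98]{Kar98}
D.~R.~Karger.
Random sampling and greedy sparsification for matroid optimization problems.
\emph{Mathematical Programming} 82, 1998.

\bibitem[KL15]{KL15}
D.~R.~Karger and M.~S.~Levine.
Fast augmenting paths by random sampling from residual graphs.
\emph{SIAM Journal on Computing} 44, 2015.

\bibitem[Ngu19]{Ngu19}
H.~L.~Nguyen.
A note on Cunningham's algorithm for matroid intersection.
arXiv preprint, 2019.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\emph{Algorithmica} 7, 1992.

\bibitem[Qua24]{Qua24}
K.~Quanrud.
Faster exact and approximation algorithms for packing and covering matroids via push-relabel.
\emph{SODA}, 2024. arXiv:2303.01478.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
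Springer, 2003.

\bibitem[Ter23]{Ter23}
T.~Terao.
Faster matroid partition algorithms.
\emph{ICALP}, 2023. arXiv:2303.05920.

\end{thebibliography}

\end{document}
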